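\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corr}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the growth rate of $k$-neighbor separated permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(n,k)$ be the largest size of a family of permutations of $[n]$ such that, for any two members, some pair of elements is at distance $1$ in one and at distance $k-1$ in the other. Let $P(k)=\lim_{n\to\infty}\sqrt[n]{P(n,k)}$. Kov\'acs and Solt\'esz proved that $P(k)=2$ when $k-1$ is a power of two, and conjectured that $P(k)\geq 2$ for all $k$. We prove their conjecture for every $k\geq 16$. In this range we show that
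$$P(k)=2 \ \text{ when $k$ is odd},\qquad P(k)>2 \ \text{ when $k$ is even}.$$
The second statement disproves their conjecture that $P(n,k)=2^{n-o(n)}$ for even $k$. We also show that $P(4)>2$.
\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems ask for a large family of permutations, any two of which differ in a prescribed way, see for example \cite{colliding,komesi}. One of these, posed by K\"orner, Messuti and Simonyi \cite{komesi}, concerns Hamiltonian paths of $K_n$ with a triangle in every pairwise union. Kov\'acs and Solt\'esz \cite{triangle} showed that the largest such family has as many members as there are balanced bipartitions of $[n]$. In \cite{KS} they introduced the following generalization, in which the triangle problem is the case $k=3$.

\begin{defi}
Let $k\geq3$. Two permutations of $[n]$ are \emph{$k$-neighbor separated} if the positions of some two elements differ by $1$ in one of them and by $k-1$ in the other. We write $P(n,k)$ for the largest size of a pairwise $k$-neighbor separated family, and $P(k):=\lim_{n\to\infty}\sqrt[n]{P(n,k)}$.
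\end{defi}

When $k$ is odd, two permutations that have the same set of elements in the odd positions are not $k$-neighbor separated. Hence
\begin{equation}\label{eq:upper}
P(k)\leq 2\quad\text{for odd } k.
\end{equation}
The main theorem of \cite{KS} says that this is sharp along a sparse sequence.

\begin{thm}[\cite{KS}]\label{thm:KS}
If $k=2^\ell+1$ with $\ell\geq1$, then $P(k)=2$.
\end{thm}

\begin{conj}[\cite{KS}]\label{conj:KS}
$P(k)\geq2$ for all $k>3$.
\end{conj}

Kov\'acs and Solt\'esz also proved that $P(k)\to2$ as $k\to\infty$. In the abstract and in Section 5 of \cite{KS} they conjecture that $P(n,k)=2^{n-o(n)}$ for even $k$ too, although their introduction is more reserved on this point. Later work such as \cite{HS,BT} deals with Hamiltonian paths that create even cycles. As far as we know, Conjecture \ref{conj:KS} has not been proved for any $k$ outside Theorem \ref{thm:KS}. Our main result proves it for all $k\geq16$ and decides when equality holds.

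\begin{thm}\label{thm:main}
Let $k\geq16$. If $k$ is odd, then $P(k)=2$. If $k$ is even, then
$$P(k)>2+\frac{1}{400k^2}.$$
\end{thm}

\begin{corr}
For fixed $k\geq16$, we have $P(n,k)=2^{n+o(n)}$ if and only if $k$ is odd.
\end{corr}

\noindent For smaller $k$ we prove the following two statements.

\begin{thm}\label{thm:general}
For every $k\geq3$ we have $P(k)\geq 2^{1-1/(k-2)^2}$.
\end{thm}

\begin{thm}\label{thm:four}
$P(4)>2$.
\end{thm}

This leaves Conjecture \ref{conj:KS} open for nine values, namely $k=6,7,8$ and $10\leq k\leq15$.

We take from \cite{KS} the language of compatible labelled graphs, the merging of two components by an edge with either label, the Z-swapping construction, and the idea of packing diagonal translates of a labelled path. The proof of Theorem \ref{thm:KS} repeatedly doubles the width of a grid, which is why it needs a power of two. We instead grow two random trees that together cover almost all of an interval. Each tree on its own is grown by independent fair coin tosses, but the two trees use the same coins, and this lets them fit together without gaps.

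In Section \ref{sec:weights} we reduce the problem to inequalities between weights of labelled graphs. Section \ref{sec:lower} contains the two trees and the proof of Conjecture \ref{conj:KS} for $k\geq16$. Theorem \ref{thm:general} is proved in Section \ref{sec:general}. In Section \ref{sec:even} we finish the proof of Theorem \ref{thm:main} and prove Theorem \ref{thm:four}. We end with some open problems.

\section{Labelled graphs and their weights}\label{sec:weights}

From now on $k\geq3$ is fixed, $d:=k-1$, and logarithms are to base $2$.

\subsection{Labelled graphs}

Two integers are \emph{$a$-adjacent} if they differ by $1$, and \emph{$b$-adjacent} if they differ by $d$.

\begin{defi}
A \emph{labelled graph} is a finite graph $G$ whose edges carry labels from $\{a,b\}$. Its number of vertices is $|G|$. A \emph{placement} of $G$ is an injection $V(G)\to\Z$ that maps the ends of every edge of label $x$ to $x$-adjacent integers. It is \emph{tight} if its image is $\{1,\dots,|G|\}$. Two placements are \emph{separated} if some two vertices are $a$-adjacent in one and $b$-adjacent in the other. Let $N(G)$ be the largest number of pairwise separated tight placements of $G$.
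\end{defi}

We only consider labelled graphs that have a placement, and we call the connected ones \emph{pieces}. The piece with one vertex is $S$. We identify a word over $\{a,b\}$ with the path whose edges spell it, so $aba$ is a piece with four vertices and the empty word is $S$. Every word has an increasing placement. Disjoint unions are written additively. Thus $N(nS)=P(n,k)$, and $N(\emptyset)=1$.

An \emph{extension} of $G$ is obtained by adding labelled edges to $G$. Two extensions are \emph{compatible} if some edge has label $a$ in one and label $b$ in the other. In that case any placement of the first is separated from any placement of the second. Therefore
\begin{equation}\label{eq:split}
N(G)\geq N(G_1)+\dots+N(G_r)
\end{equation}
for pairwise compatible extensions $G_1,\dots,G_r$ of $G$. Concatenating placements gives
\begin{equation}\label{eq:product}
N(G+H)\geq N(G)N(H).
\end{equation}
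By \eqref{eq:product} and Fekete's lemma, $P(k)$ exists and $P(n,k)\leq P(k)^n$. It is finite, as $P(n,k)\leq4^n$, see \cite[Sections 4 and 5]{KS}.

\subsection{Weights}

The next lemma saves us from counting the components that are created and used up during a construction. It is an instance of the duality for ordered commutative monoids developed by Fritz \cite{fritz}, which is related to the asymptotic spectra of Strassen \cite{strassen} and Zuiddam \cite{zuiddam}. We include a proof.

\begin{lem}\label{lem:weights}
There is a positive function $W$ on the isomorphism classes of labelled graphs such that $W(G+H)=W(G)W(H)$ and
\begin{enumerate}
\item[(W1)] $W(S)=P(k)$;
\item[(W2)] $W(G)\geq N(G)$;
\item[(W3)] $W(G)\geq W(G_1)+\dots+W(G_r)$ whenever $G_1,\dots,G_r$ are pairwise compatible extensions of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
We regard labelled graphs as elements of the $\Q$-vector space whose basis is the set of isomorphism classes of pieces. Call a triple $(G,H,\gamma)$ \emph{valid} if $N(K+G)\geq2^\gamma N(K+H)$ for every labelled graph $K$. The coordinatewise sum of valid triples is valid. Let $\rho:=\log P(k)$, and for a vector $z$ let
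$$\tau(z):=\sup\frac{\gamma-j\rho}{t},$$
where the supremum is over all integers $t\geq1$, $j\geq0$ and valid triples $(G,H,\gamma)$ with $G-H=tz+jS$.

For a piece $X$ the triple $(|X|S,X,0)$ is valid. So is $(X+jS,\emptyset,0)$ for a suitable $j$, since the gaps of a placement can be filled with isolated vertices. Taking sums, we see that $\tau(z)>-\infty$ for all $z$, that $\tau(z+z')\geq\tau(z)+\tau(z')$, and that $\tau(\lambda z)=\lambda\tau(z)$ for rational $\lambda>0$.

We claim that $\tau(0)=0$. The triple $(\emptyset,\emptyset,0)$ gives $\tau(0)\geq0$. Suppose that $(H+jS,H,\gamma)$ is valid, and choose $i$ with $N(H+iS)\geq1$. Using validity $n$ times we get
$$2^{n\gamma}\leq N(H+(i+nj)S)\leq P(k)^{|H|+i+nj}.$$
Letting $n\to\infty$ gives $\gamma\leq j\rho$, as required. Now $\tau(z)+\tau(-z)\leq0$, so $\tau$ is finite everywhere.

By the Hahn--Banach theorem, which holds for real valued functions on $\Q$-vector spaces (see \cite[Appendix A]{fritz}), there is a $\Q$-linear real function $w\geq\tau$. Let $W:=2^w$.

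If $N(G)>0$, then $(G,\emptyset,\log N(G))$ is valid by \eqref{eq:product}. This proves (W2), and taking $G=nS$ gives $w(S)\geq\rho$. The triple $(\emptyset,\emptyset,0)$ with $t=j=1$ gives $w(-S)\geq-\rho$, so (W1) holds.

For (W3), let $t_1+\dots+t_r=t$. Extending $t_i$ of the copies of $G$ in $tG$ to $G_i$, in all possible ways, gives $\binom{t}{t_1,\dots,t_r}$ pairwise compatible extensions. By \eqref{eq:split}, the triple $\big(tG,\sum t_iG_i,\log\binom{t}{t_1,\dots,t_r}\big)$ is valid. Hence
$$W(G)^t\geq\binom{t}{t_1,\dots,t_r}\prod_i W(G_i)^{t_i}.$$
Summing over $t_1,\dots,t_r$ yields $(t+1)^rW(G)^t\geq(\sum_iW(G_i))^t$. Take $t$-th roots and let $t\to\infty$.
\end{proof}

We fix such a function $W$. For a piece $X$ let
$$f(X):=\log W(X)-1,\qquad\text{and let}\qquad s:=f(S)=\log P(k)-1.$$
Conjecture \ref{conj:KS} says that $s\geq0$.

\subsection{Merging operations}

Mark a vertex in each of two pieces $X$ and $Y$, and let $Z_x$ be obtained by joining the marked vertices with an edge of label $x$. If both $Z_a$ and $Z_b$ have a placement, then (W3) gives $W(X)W(Y)\geq W(Z_a)+W(Z_b)\geq2\sqrt{W(Z_a)W(Z_b)}$, that is,
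\begin{equation}\label{eq:merge}
f(Z_a)+f(Z_b)\leq2f(X)+2f(Y).
\end{equation}

\begin{defi}
Let $X_0,\dots,X_t$ be random pieces on a finite probability space. A random piece is \emph{grown fairly} from them if it is built from $X_0$ in $t$ steps as follows. In step $i$ we join a marked vertex of the current piece to a marked vertex of $X_i$. Conditioned on the isomorphism types of these two marked pieces, the new edge has each label with probability $1/2$.
\end{defi}

Taking expectations in \eqref{eq:merge} at every step gives the following.

\begin{claim}\label{claim:fair}
If $T$ is grown fairly from $X_0,\dots,X_t$, then $\E f(T)\leq\sum_i\E f(X_i)$. \qed
\end{claim}

Claim \ref{claim:fair} concerns only the distribution of $T$. When we apply it to several random pieces, these may depend on each other in any way.

\section{The lower bound for $k\geq16$}\label{sec:lower}

Let
$$\Gamma:=f(aba)+f(bab)+f(ab)+f(a)+f(b)+s.$$
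The construction in this section proves the following inequality.

\begin{prop}\label{prop:trees}
Let $k\geq10$, and let $X_1,\dots,X_t$ be words with $k-9$ vertices in total. Then
$$\Gamma+2\sum_{i=1}^tf(X_i)\geq0.$$
\end{prop}

The words $X_i$ are arbitrary. This matters because the mergings that produce $aba$, $bab$ and $ab$ also produce unwanted words, and we will take these as the $X_i$.

\subsection{Lanes, bricks and rods}

Fix a word $U$ with $k-8$ letters. Let
$$(\varepsilon,g):=\begin{cases}(1,4)&\text{if the number of letters $b$ in $U$ is odd,}\\(-1,2)&\text{if it is even,}\end{cases}$$
and let $m:=d+\varepsilon$. The word
$$F_1F_2\dots F_m:=(ab)^{g/2+2}\,U$$
has $m$ letters in both cases, and its number $\beta$ of letters $b$ is odd. Also $\beta\geq5$ in the first case and $\beta\geq3$ in the second, so $h:=(\beta-\varepsilon)/2$ is an integer and $h\geq2$. We extend $F$ periodically.

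Let $q_0:=0$, and let $q_j:=q_{j-1}+\varepsilon$ if $F_j=a$ and $q_j:=q_{j-1}-d$ if $F_j=b$. For $j\geq0$ and $i,r\in\Z$ put
$$[j,i]:=q_j+im,\qquad D(j,r):=\{[j,2r],\,[j,2r+1]\}.$$
We call $j$ the \emph{lane} and $r$ the \emph{level}. As $-d=\varepsilon-m$, we have $q_j\equiv\varepsilon j\pmod m$. So the sets $D(j,r)$ with $0\leq j<m$ and $r\in\Z$ partition $\Z$. Moreover $q_{j+m}=q_j+(\varepsilon-\beta)m=q_j-2hm$, and therefore
\begin{equation}\label{eq:twist}
D(j+m,r)=D(j,r-h).
\end{equation}

\begin{claim}\label{claim:adjacent}
The integers $[j-1,i]$ and $[j,i]$ are $F_j$-adjacent. If $F_j=a$, then $[j,i]$ and $[j-1,i+1]$ are $b$-adjacent. If $F_j=b$, then $[j-1,i]$ and $[j,i+1]$ are $a$-adjacent.
\end{claim}
\begin{proof}
The first statement is the definition of $q_j$. In the other two the differences are $m-\varepsilon=d$ and $m-d=\varepsilon$.
\end{proof}

The \emph{brick} in lanes $j-1,j$ at level $r$ is the following path on $D(j-1,r)\cup D(j,r)$:
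$$\begin{array}{ll}
[j-1,2r],\ [j,2r],\ [j-1,2r+1],\ [j,2r+1] &\text{ with word $aba$, if } F_j=a,\\[2pt]
{[j,2r]},\ [j-1,2r],\ [j,2r+1],\ [j-1,2r+1] &\text{ with word $bab$, if } F_j=b.
\end{array}$$
Its first vertex is its \emph{foot} and its last vertex is its \emph{head}. The two inner vertices of this path show the following.

\begin{claim}\label{claim:anchor}
Each of the sets $D(j-1,r)$ and $D(j,r)$ has an element that is $a$-adjacent to one element of the other set and $b$-adjacent to its remaining element. \qed
\end{claim}

The \emph{pair of rods} in lanes $j,\dots,j'$ at level $r$ consists of the two paths $[j,i],[j+1,i],\dots,[j',i]$ with $i\in\{2r,2r+1\}$. Both rods have the word $F_{j+1}\dots F_{j'}$, and together they cover $D(j,r),\dots,D(j',r)$.

\subsection{The two trees}

Let $\xi_r$ $(r\in\Z)$ be independent uniform letters from $\{a,b\}$. The second column of the table below defines $c_r\in\{0,1,2,3\}$. The other columns describe the brick in lanes $c_r,c_r+1$.
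$$\begin{array}{c|c|c|c|c}
\xi_{r-1}\xi_r&c_r&\text{word}&\text{lane of the foot}&\text{lane of the head}\\\hline
bb&0&aba&0&1\\
ba&2&aba&2&3\\
aa&3&bab&4&3\\
ab&1&bab&2&1
\end{array}$$
At level $r$ we take the following paths, see Figure \ref{fig:trees}:
\begin{itemize}
\item the \emph{first brick}, in lanes $c_r,\,c_r+1$;
\item if $g=4$, the pair of \emph{short rods}, in lanes $c_r+2,\,c_r+3$;
\item the \emph{second brick}, in lanes $c_r+g,\,c_r+g+1$;
\item the pair of \emph{long rods}, in lanes $c_r+g+2,\dots,m+c_{r-h}-1$.
\end{itemize}
They cover the sets $D(j,r)$ with $c_r\leq j<m+c_{r-h}$. By \eqref{eq:twist}, a set $D(j,r)$ with $0\leq j<m$ is covered exactly once: at level $r$ if $j\geq c_r$, and at level $r+h$ if $j<c_r$. Hence these paths, taken over all levels, partition $\Z$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=0.8,yscale=0.36]
\foreach \x in {0,2}{
\begin{scope}[shift={(\x,0)}]
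\draw[line width=1.6pt] (0,0)--(1,1)--(0,2)--(1,3)--(2,4)--(3,5)--(2,6)--(3,7)--(4,8)--(3,9)--(4,10)--(3,11)--(2,12)--(1,13)--(2,14)--(1,15);
\end{scope}}
\foreach \y in {0,2}{
\begin{scope}[shift={(0,\y)}]
\draw (4,0)--(5,1)--(6,0);
\draw (0,4)--(1,5);
\draw (0,8)--(1,9)--(2,8);
\draw (5,13)--(6,12);
\foreach \t in {0,4,12}{\draw[dotted] (6,\t)--(6.7,\t);}
\foreach \t in {4,8,12}{\draw[dotted] (0,\t)--(-0.7,\t);}
\end{scope}}
\foreach \x in {0,2,4,6}{\foreach \y in {0,2,...,14}{\node[circle,fill,inner sep=1.3pt] at (\x,\y){};}}
\foreach \x in {1,3,5}{\foreach \y in {1,3,...,15}{\node[circle,fill,inner sep=1.3pt] at (\x,\y){};}}
\foreach \x in {0,...,6}{\node at (\x,-1.4){$\x$};}
\end{tikzpicture}
\caption{Lanes $0,\dots,6$ for $g=2$, at four consecutive levels with $c_r=0,2,3,1$ from bottom to top. Edges rising to the right have label $a$, and edges falling to the right have label $b$. The thick paths are the two chains of bricks. All other vertices lie on long rods.}
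\label{fig:trees}
\end{figure}

\begin{claim}\label{claim:chain}
The head of the first brick at level $r-1$ is $\xi_r$-adjacent to the foot of the first brick at level $r$. The word of the latter brick is determined by $\xi_{r-1}$. The same holds for the second bricks.
\end{claim}
\begin{proof}
By the table, the head is $[e,2r-1]$, where $e=1$ if $\xi_{r-1}=b$ and $e=3$ if $\xi_{r-1}=a$. The foot is $[e-1,2r]$ if $\xi_r=b$, and $[e+1,2r]$ if $\xi_r=a$. Since $F_e=a$ and $F_{e+1}=b$, Claim \ref{claim:adjacent} gives the adjacency. The word can be read from the table. For the second bricks all lanes are increased by $g$, and $F_{j+g}=F_j$ for $1\leq j\leq4$.
\end{proof}

\noindent\textbf{Two-tree construction.} Let $n$ be large. We begin $T_1$ by joining the first bricks at levels $1,\dots,n$, head to foot, with edges of labels $\xi_2,\dots,\xi_n$. We begin $T_2$ in the same way with the second bricks.

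Next we go through the pairs of rods at levels $h+1,\dots,n$. Each pair has a brick of $T_1$ next to one of its ends and a brick of $T_2$ next to the other. For short rods this is clear. The long rods at level $r$ are preceded by the second brick at level $r$. They are followed by $D(m+c_{r-h},r)=D(c_{r-h},r-h)$, which belongs to the first brick at level $r-h$.

For each pair we toss a new fair coin to decide which rod goes to $T_1$, and the other rod goes to $T_2$. By Claim \ref{claim:anchor}, the neighboring brick of $T_i$ has a vertex that is $a$-adjacent to the near end of one rod and $b$-adjacent to the near end of the other. We join this vertex to the near end of the rod that $T_i$ received, using the corresponding label.

\begin{claim}\label{claim:grown}
Each of $T_1$ and $T_2$ is grown fairly from its bricks and rods.
\end{claim}
\begin{proof}
When the brick at level $r$ is attached, the two marked pieces are determined up to isomorphism by $\xi_0,\dots,\xi_{r-1}$, and the label is $\xi_r$. When a rod is attached, the two marked pieces are determined up to isomorphism by the letters $\xi_r$ and the earlier coins, because the two rods of a pair have the same word. The two outcomes of the new coin give the two different labels.
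\end{proof}

Let us describe the word of a long rod. Write $U=xMy$ with letters $x=F_{g+5}$ and $y=F_m$. The part of the rod in lanes $g+5,\dots,m-1$ is the word $M$, which has $k-9$ vertices. In front of it there may be an \emph{initial tail}, joined to $M$ by an edge of label $x$. After it there may be a \emph{final tail}, joined by an edge of label $y$. The tails depend only on $c=c_r$ and $c'=c_{r-h}$:
$$\begin{array}{c|cccc}
c&0&1&2&3\\\hline
\text{initial tail}&ab&b&S&\text{none}
\end{array}\qquad\qquad
\begin{array}{c|cccc}
c'&0&1&2&3\\\hline
\text{final tail}&\text{none}&S&a&ab
\end{array}$$
We denote the word of the long rod by $R_{c,c'}(U)$.

\begin{proof}[Proof of Proposition \ref{prop:trees}]
First keep $U$ fixed. The trees $T_1$ and $T_2$ are disjoint subsets of $\Z$. They cover an interval apart from a set whose size is bounded in terms of $k$ alone. Filling this set with isolated vertices and using (W2), we get $f(T_1)+f(T_2)\geq-C$, where $C$ does not depend on $n$ or on the random choices.

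Take expectations, apply Claims \ref{claim:fair} and \ref{claim:grown}, divide by $n$ and let $n\to\infty$. Each brick is $aba$ or $bab$ with equal probability. Each short rod has the word $F_{c_r+3}$, which is $a$ or $b$ with equal probability. Since $h\geq2$, the pair $(c_r,c_{r-h})$ is uniform on $\{0,1,2,3\}^2$. We obtain
\begin{equation}\label{eq:fixedU}
f(aba)+f(bab)+\mathbf{1}_{g=4}\,\big(f(a)+f(b)\big)+\frac{2}{16}\sum_{c,c'=0}^3f\big(R_{c,c'}(U)\big)\geq0.
\end{equation}

Now let $U=x_0X_1x_1X_2\dots X_tx_t$, where $x_0,\dots,x_t$ are independent uniform letters. This word has $k-8$ letters, and $g=4$ with probability $1/2$. For fixed $c$ and $c'$, the word $R_{c,c'}(U)$ is grown fairly from its tails and $X_1,\dots,X_t$. So by Claim \ref{claim:fair}, the expectation of the last term of \eqref{eq:fixedU} is at most
$$2\sum_{i=1}^tf(X_i)+\frac{f(ab)+f(b)+s}{2}+\frac{s+f(a)+f(ab)}{2}.$$
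Taking the expectation of \eqref{eq:fixedU} gives the proposition.
\end{proof}

\subsection{Producing the bricks}

Let $u:=f(aaa)+f(bbb)$ and $v:=f(aa)+f(bb)$.

\begin{claim}\label{claim:cost}
$6\Gamma+5u+5v\leq166s$.
\end{claim}
\begin{proof}
Write $\alpha:=f(a)+f(b)$. We apply \eqref{eq:merge} to the pair $(S,S)$, then to $(a,S)$ and $(b,S)$, and then to $(a,a)$ and $(b,b)$. As $ab$ and $ba$ are the same piece, this gives
\begin{equation}\label{eq:small}
\alpha\leq4s,\qquad f(ab)+v/2\leq\alpha+2s,\qquad f(aba)+f(bab)+u\leq4\alpha.
\end{equation}
Hence
\begin{equation}\label{eq:first}
\Gamma+u+v/2\leq6\alpha+3s\leq27s.
\end{equation}

Next, label the three edges of a path on four vertices in the five ways
$$aba,\qquad bab,\qquad aa{*},\qquad b{*}a,\qquad {*}bb,$$
where $*$ means that the edge is left out. (This is the familiar irreducible partition of the $3$-cube into subcubes, see \cite{subcube}.) These are pairwise compatible extensions of $4S$. Dividing (W3) by $16$, we get
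$$2^{4s}\geq\tfrac18\,2^{f(aba)}+\tfrac18\,2^{f(bab)}+\tfrac14\,2^{f(aa)+s}+\tfrac14\,2^{\alpha}+\tfrac14\,2^{f(bb)+s}.$$
By convexity, $f(aba)+f(bab)+2v+2\alpha\leq28s$. Together with the second inequality in \eqref{eq:small}, this gives $\Gamma+5v/2\leq31s$. Adding five times \eqref{eq:first} completes the proof.
\end{proof}

\begin{prop}\label{prop:nonneg}
If $k\geq16$, then $s\geq0$. Moreover, $f(X)\geq-26|X|s$ for every word $X$ with $|X|\leq k-9$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:trees} to $aaa$, $aa$ and $k-16$ copies of $S$, and also to $bbb$, $bb$ and $k-16$ copies of $S$. The average of the two inequalities is $\Gamma+u+v+2(k-16)s\geq0$. Subtracting five times this from Claim \ref{claim:cost}, we get
$$\Gamma\leq(10k+6)s.$$
Proposition \ref{prop:trees} with $k-9$ copies of $S$ now gives $0\leq\Gamma+2(k-9)s\leq12(k-1)s$. Thus $s\geq0$.

Finally, apply Proposition \ref{prop:trees} to $t=\lfloor(k-9)/|X|\rfloor$ copies of $X$ and the required number of copies of $S$. This gives $2tf(X)\geq-12(k-1)s$. Since $2t\geq(k-9)/|X|$ and $12(k-1)/(k-9)<26$, the second statement follows.
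\end{proof}

So $P(k)\geq2$ for every $k\geq16$. With \eqref{eq:upper}, this proves Theorem \ref{thm:main} for odd $k$.

\section{A bound for general fixed $k$}\label{sec:general}

The next lemma gives Theorem \ref{thm:general}. We will also use it for $k=16$ in Section \ref{sec:even}.

\begin{lem}\label{lem:long}
If a word $X$ has $d-1$ vertices and $\beta$ letters $b$, then $f(X)\geq-1/(2\beta+3)$.
\end{lem}
\begin{proof}
Take the increasing placement of $X$ that starts at $0$, and let $X^{(i)}$ be its translate by $i(d-1)$. Every step is congruent to $1$ modulo $d-1$, so these translates partition $\Z$. Let $p:=\beta+1$. The last vertex of $X^{(i)}$ is $(i+p)(d-1)-1$. It is $a$-adjacent to the first vertex of $X^{(i+p)}$ and $b$-adjacent to the first vertex of $X^{(i+p+1)}$.

Let $z_1=0$, and let the differences $z_{r+1}-z_r$ be independent and uniform on $\{p,p+1\}$. For $0\leq j<p$, join $X^{(z_1+j)},\dots,X^{(z_n+j)}$ into a path. These $p$ paths are disjoint, and each is grown fairly from $n$ copies of $X$. They skip one translate for each difference equal to $p+1$. The paths, the skipped translates and a bounded number of isolated vertices fill an interval. By (W2) and Claim \ref{claim:fair},
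$$pnf(X)+\frac{n-1}{2}\big(f(X)+1\big)\geq-O(1).$$
Letting $n\to\infty$ gives $(2p+1)f(X)\geq-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
A uniformly random word $X$ with $d-1$ vertices is grown fairly from $d-1$ copies of $S$. Its number $\beta$ of letters $b$ is binomial with parameters $d-2$ and $1/2$, so $\E\frac1{\beta+1}\leq\frac{2}{d-1}$. Therefore
$$(d-1)s\geq\E f(X)\geq-\frac12\,\E\frac{1}{\beta+1}\geq-\frac1{d-1},$$
and $s\geq-1/(k-2)^2$.
\end{proof}

\section{When $k$ is even}\label{sec:even}

Let $I_j:=a^{j-1}$ and $C_j:=b^{j-1}$ be the row and the column with $j$ vertices. When $k$ is even, two rows with $k/2$ vertices can be closed into a $k$-cycle in three pairwise compatible ways, while a merging gives only two. To profit from this we need lower bounds on the weights of these cycles.

\subsection{Three cycles from two rows}

A labelled graph \emph{fills} a $w\times h$ rectangle if its vertices can be identified with the points of $[w]\times[h]$ so that edges of label $a$ join horizontal neighbors and edges of label $b$ join vertical neighbors. The first claim is the Z-swapping construction of \cite{KS}.

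\begin{claim}\label{claim:Z}
If $G$ fills a $d\times h$ rectangle, then $W(G)\geq2$.
\end{claim}
\begin{proof}
Both $(x,y)\mapsto x+d(y-1)$ and $(x,y)\mapsto(d+1-x)+d(y-1)$ are tight placements of $G$. Place an isolated vertex followed by $t$ copies of $G$, each in one of these two ways. Given two of the $2^t$ resulting placements, consider the first copy on which they differ. It is preceded by the same vertex in both. That vertex is $a$-adjacent to the corner $(1,1)$ of the copy in one placement and $b$-adjacent to it in the other. So $W(S)W(G)^t\geq2^t$ for every $t$.
\end{proof}

\begin{claim}\label{claim:rect}
If the pieces $X$ and $Y$ fill a $p\times h$ and a $q\times h$ rectangle, where $p+q=d$, then $W(X)W(Y)\geq2+\sqrt2$.
\end{claim}
\begin{proof}
Join a corner of $X$ to a corner of $Y$ to get $Z_a$ and $Z_b$. After suitable reflections, $Z_a$ can be drawn with the two rectangles side by side, so $W(Z_a)\geq2$ by Claim \ref{claim:Z}. The piece $Z_b$ can be drawn with $Y$ on top of $X$ and their left sides aligned. This shape and a copy of it rotated by $180^\circ$ fill a $d\times2h$ rectangle, so $W(Z_b)^2\geq2$. Now apply (W3).
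\end{proof}

\begin{claim}\label{claim:tight}
If a piece $X$ has a tight placement, then $W(X)\geq1+1/W(I_{d-1})$.
\end{claim}
\begin{proof}
Let $y$ be the infimum of $W$ over the pieces with a tight placement. By (W2), $y\geq1$. Take two tightly placed copies of such a piece $X$, and join the last vertex of one to the first vertex of the other to get $Z_a$ and $Z_b$. The piece $Z_a$ has a tight placement. The piece $Z_b$ has a placement with a single gap of $d-1$ consecutive integers. Putting $I_{d-1}$ into the gap and attaching it by an edge of label $a$, we extend $Z_b+I_{d-1}$ to a piece with a tight placement. Using (W3) twice,
$$W(X)^2\geq W(Z_a)+W(Z_b)\geq y+y/W(I_{d-1}).$$
Take the infimum over $X$ and divide by $y$.
\end{proof}

\begin{lem}\label{lem:gain}
Let $k\geq4$ be even, let $p=k/2$ and $q=p-1$, and let $Y=a^{q-1}ba^{q-1}$. Then
\begin{equation}\label{eq:gain1}
W(I_p)^2\geq2+\frac{2}{W(I_{d-1})}+\frac{2+\sqrt2}{W(Y)},
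\end{equation}
and consequently
\begin{equation}\label{eq:gain2}
\big(W(I_p)^2-2\big)\,W(I_q)^2>10.6.
\end{equation}
\end{lem}
\begin{proof}
Take two copies of $I_p$. Join their first vertices by one edge and their last vertices by another, with the labels $(a,b)$, $(b,a)$ or $(b,b)$. These three extensions are pairwise compatible. The first two are cycles with $d$ edges of label $a$ and one of label $b$. They have tight placements, so Claim \ref{claim:tight} applies to them. The third fills a $p\times2$ rectangle. Since $Y$ fills a $q\times2$ rectangle, Claim \ref{claim:rect} shows that the third has weight at least $(2+\sqrt2)/W(Y)$. Now (W3) gives \eqref{eq:gain1}.

Merging two copies of $I_q$ gives $W(I_q)^2\geq W(I_{d-1})+W(Y)$. By \eqref{eq:gain1} and the Cauchy--Schwarz inequality, the left side of \eqref{eq:gain2} is at least $\big(\sqrt2+\sqrt{2+\sqrt2}\,\big)^2>10.6$.
\end{proof}

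\subsection{The lower bound for even $k\geq16$}

\begin{proof}[Proof of Theorem \ref{thm:main} for even $k$]
Suppose that $P(k)\leq2+1/(400k^2)$. Since $P(k)=2^{1+s}\geq2+2s\ln2$, we have $0\leq s\leq1/(500k^2)$. We show that the two rows in \eqref{eq:gain2} are then too light.

For $2\leq j\leq k-9$, merge $I_{\lceil j/2\rceil}$ and $I_{\lfloor j/2\rfloor}$ end to end. By \eqref{eq:merge} and Proposition \ref{prop:nonneg},
$$f(I_j)\leq2f(I_{\lceil j/2\rceil})+2f(I_{\lfloor j/2\rfloor})+26js.$$
As $f(I_1)=s$, induction on $i$ gives $f(I_j)\leq(27\cdot4^i-26\cdot2^i)s$ for $j\leq\min(2^i,k-9)$. The same argument applies to columns. Thus
\begin{equation}\label{eq:rows}
f(I_j),\,f(C_j)\leq27\cdot4^is\qquad\text{for } j\leq\min(2^i,k-9).
\end{equation}

If $k\geq18$, then $k/2\leq k-9$. Choosing $i$ with $k/2\leq2^i<k$, we see that $f(I_{k/2})$ and $f(I_{k/2-1})$ are at most $27k^2s\leq0.054$. So both rows have weight less than $2.08$. Since $(2.08^2-2)\cdot2.08^2<10.6$, this contradicts \eqref{eq:gain2}.

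If $k=16$, then $s\leq1/128000$, and \eqref{eq:rows} shows that each of $f(I_7)$, $f(C_6)$ and $4f(I_4)$ is at most $1728s\leq0.0135$. Let $H=aaabaaa$. Merging $H$ and $C_6$ end to end gives two words with $14=d-1$ vertices and at least six letters $b$. By \eqref{eq:merge} and Lemma \ref{lem:long}, $f(H)+f(C_6)\geq-1/15$. Hence
$$f(I_8)\leq4f(I_4)-f(H)\leq0.027+1/15<0.094.$$
So $W(I_8)<2.14$ and $W(I_7)<2.02$. Since $(2.14^2-2)\cdot2.02^2<10.6$, this again contradicts \eqref{eq:gain2}.
\end{proof}

\subsection{The lower bound for $k=4$}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Here $d=3$. Let $c:=\inf_hW(C_h)$. Three copies of $C_h$ fill a $3\times h$ rectangle, so $c\geq1$. Merging two copies of $C_h$ end to end gives $C_{2h}$ and a piece that fills a $2\times h$ rectangle. By (W3) and Claim \ref{claim:rect},
$$W(C_h)^2\geq c+\frac{2+\sqrt2}{W(C_h)}.$$
It follows that $c^3-c^2\geq2+\sqrt2$, and so $c>1.92$.

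Let $A:=W(a)$ and $B:=W(b)$, and suppose that $P(4)\leq2$. Then $A+B\leq W(S)^2\leq4$. As $B\geq c$, we get $A<2.08$. Inequality \eqref{eq:gain1} reads
$$A^2-2-\frac2A\geq\frac{2+\sqrt2}{B}.$$
The left side is increasing in $A$ and negative at $A=1.7$, so $A>1.7$ and $B<2.3$. The right side is therefore larger than $1.48$. But for $A<2.08$ the left side is smaller than $1.37$, a contradiction.
\end{proof}

\section{Open problems and concluding remarks}

We have not settled Conjecture \ref{conj:KS} for $k=6,7,8$ and $10\leq k\leq15$. For these values Theorem \ref{thm:general} gives $P(k)>1.91$. The threshold $16=9+4+3$ arises because the $k-9$ free vertices of a long rod must hold an unwanted word on four vertices and another on three.

\begin{question}
Is it true for every $k\geq3$ that $P(k)=2$ when $k$ is odd and $P(k)>2$ when $k$ is even?
\end{question}

For even $k$, the entropy bound of \cite{KS} gives $P(k)-2=O(\log k/k)$, while Theorem \ref{thm:main} gives $P(k)-2=\Omega(1/k^2)$.

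\begin{question}
What is the order of magnitude of $P(k)-2$ for even $k$?
\end{question}

Our method gives only the exponential growth rate. For odd $k$ it would be interesting to know how close $P(n,k)$ is to the number of balanced bipartitions of $[n]$, which is its exact value for $k=3$ by \cite{triangle}.

\end{document}
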